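\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{\newenvironment{rep#1}[1]{\def\rep@title{#2 \ref{##1}}\begin{rep@theorem}}{\end{rep@theorem}}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newreptheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newreptheorem{cor}{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.}~{\it #2}~~}
\newcommand{\case}[2]{\smallskip\noindent{\bf Case #1.}~{\it #2}~~}
\newcommand{\ph}{\varphi}

\title{List-coloring graphs with $\Delta-1$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

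\begin{abstract}
We show that a graph of maximum degree $\Delta \ge 22$ with no clique on $\Delta$ vertices is $(\Delta-1)$-choosable, and that all graphs satisfy $\chi_l \le \max\{\omega+6, \Delta-1\}$.
\end{abstract}

\section{Introduction}

Brooks \cite{Brooks} determined which graphs can be colored with $\Delta$ colors, and his answer remains correct for list coloring.

\begin{thm}[Vizing \cite{Vizing}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]
If $\Delta \ge 3$, then $\chi_l \le \max\{\omega,\Delta\}$.
\end{thm}

Borodin and Kostochka \cite{BK} conjectured that one more color can be saved in ordinary coloring once $\Delta \ge 9$. Reed \cite{Reed} confirmed this for $\Delta \ge 10^{14}$, and Cranston and Rabern \cite{clawfree} confirmed it for claw-free graphs. Proofs for all graphs have just been given by Wang \cite{Wang} and by B.~Rabern and Vlessis \cite{RV}. Both split the palette into two halves, one for each side of a vertex partition. Arbitrary lists cannot be split in this way, and the following stronger conjecture, recorded in \cite{clawfree}, is still open.

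\begin{conjecture}[Borodin and Kostochka]\label{BKList}
If $\Delta \ge 9$, then $\chi_l \le \max\{\omega, \Delta-1\}$.
\end{conjecture}

Cranston and Rabern \cite{listclawfree} proved Conjecture \ref{BKList} for claw-free graphs with $\Delta \ge 69$. For general graphs, Choi, Kierstead and Rabern \cite{CKR} proved it for $\Delta \ge 10^{20}$. Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik \cite{DKM} lowered this to $\Delta \ge 3\cdot 10^9$, even for correspondence coloring. These two proofs are probabilistic. We give a deterministic proof that covers all but thirteen values of $\Delta$.

\begin{repthm}{Main}
If $\Delta \ge 22$, then $\chi_l \le \max\{\omega, \Delta-1\}$.
\end{repthm}

We do not settle the conjecture for $9 \le \Delta \le 21$. In that range we prove it up to a small additive constant in the clique size.

\begin{repcor}{Additive}
All graphs satisfy $\chi_l \le \max\{\omega+6, \Delta-1\}$. If $\Delta \ge 17$, then $\chi_l \le \max\{\omega+3, \Delta-1\}$.
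\end{repcor}

The second statement is a list version of the theorem of Cranston and Rabern \cite{bigcliques} that $\chi \ge \Delta \ge 13$ forces $\omega \ge \Delta-3$. The first statement needs an additive constant of at least $2$, since replacing each vertex of $C_5$ by a triangle gives a graph with $\chi=\Delta=8$ and $\omega=6$. In Theorem \ref{Main} the term $\Delta-1$ cannot be lowered, as the join of $C_5$ with a clique shows.

\begin{question}
Does Theorem \ref{Main} hold for correspondence coloring?
\end{question}

The proof has two halves. In Section \ref{NoBig} we color graphs whose cliques are all slightly smaller than their lists. We push an uncolored vertex along the branches of a search tree and count the available moves in two ways. Moving an uncolored vertex is an old device; see Mozhan \cite{Mozhan} and \cite{bigcliques}. The tree is in the spirit of Haxell's alternating trees \cite{Haxell}, and the count resembles the one Fajtlowicz \cite{Fajtlowicz} used for independent sets.

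It follows that a counterexample to Theorem \ref{Main} can be dismantled by repeatedly deleting a big clique or a vertex of degree at most $\Delta-3$. We study the big cliques in Section \ref{Big}, and in Section \ref{All} we color the pieces in reverse order. The key point is that a clique can be colored whenever a certain $3\times 3$ determinant in the colors around three of its vertices is nonzero. Keeping this determinant nonzero restricts very few outside vertices. We choose the three vertices so that no outside vertex is restricted too often. Transversals of big cliques were used in a related way by King \cite{King}, and the use of a polynomial is inspired by Alon and Tarsi \cite{AT}.

Graphs are finite and simple, and colors are positive integers. We write $N[v]$ for $N(v)\cup\{v\}$ and $\omega(v)$ for the size of a largest clique containing $v$. A vertex is \emph{complete} to a set if it is adjacent to every vertex of the set.

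\section{List coloring lemmas}

\subsection{The main idea}

Call $(G,L)$ a \emph{critical pair} if $|L(v)| \ge d(v)-1$ for all $v$, and $G$ is not $L$-colorable but all its proper induced subgraphs are. Given a nonempty induced subgraph $H$, we can color $G-H$, and then each $v \in V(H)$ still has at least $d_H(v)-1$ available colors. So $H$ is not \emph{$d_1$-choosable}, that is, not colorable from all lists of these sizes. Also, a vertex with two uncolored neighbors always has an available color. Hence the only difficulty in coloring a clique is with its last few vertices. Lemmas \ref{Det}, \ref{Coeff} and \ref{Finish} deal with those vertices.

\subsection{The details}

The first lemma is a special case of the classification of $d_1$-choosable joins in \cite{mules}; see also \cite[Section 2]{clawfree}.

\begin{lem}[Cranston and Rabern]\label{Join}
If a graph $B$ on four vertices has two disjoint nonadjacent pairs, then the join of $K_4$ and $B$ is $d_1$-choosable.
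\end{lem}

The \emph{fractional width} $w^*(\mathcal F)$ of a finite family $\mathcal F$ of nonempty finite sets is the minimum of $\sum_E f(E)$ over all $f\colon \mathcal F\to\mathbb R_{\ge0}$ such that $\sum_{E} f(E)|E\cap E'| \ge 1$ for every $E' \in \mathcal F$.

\begin{thm}[Aharoni, Berger and Meshulam \cite{ABM}]\label{ABMthm}
If $w^*(\bigcup_{i\in I}\mathcal F_i) > |I|-1$ for every nonempty $I \subseteq \{1,\ldots,n\}$, then there are pairwise disjoint sets $E_1\in\mathcal F_1,\ldots,E_n\in \mathcal F_n$.
\end{thm}

\begin{lem}\label{Tokens}
Let a finite set be partitioned into parts of size at least six. Suppose each element holds at most two tokens and each token is held by at most three elements. Then we can select one element from each part so that no two selected elements hold the same token.
\end{lem}
\begin{proof}
Give a private token to each element that has none, and let $\mathcal F_i$ consist of the token sets of the elements in part $i$. Take $f$ as in the definition of $w^*(\bigcup_{i\in I}\mathcal F_i)$. Summing its constraints over all elements of these parts gives $6|I| \le 6\sum_E f(E)$. So Theorem \ref{ABMthm} applies.
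\end{proof}

For a multiset $Z$ of real numbers and variables, let $e_1(Z)$ and $e_2(Z)$ be its first two elementary symmetric functions. Let $\det(Z_1,Z_2,Z_3)$ be the determinant with rows $(1,e_1(Z_i),e_2(Z_i))$.

\begin{lem}\label{Det}
Let $\Lambda$ be a finite set of colors and $Z_1,Z_2,Z_3$ multisets of real numbers, each of size $|\Lambda|-s$. Put $R_i=\Lambda\setminus Z_i$, so that $|R_i|\ge s$. If $Z_i \ne Z_j$, then $|R_i\cup R_j|\ge s+1$. If $\det(Z_1,Z_2,Z_3)\ne0$, then the $Z_i$ are distinct and $|R_1\cup R_2\cup R_3|\ge s+2$.
\end{lem}
\begin{proof}
If $|R_i\cup R_j|\le s$, then $Z_i$ and $Z_j$ both equal $\Lambda\setminus(R_i\cup R_j)$. Equal multisets give equal rows. If $|R_1\cup R_2\cup R_3|\le s+1$, then each $Z_i$ consists of a common set $Z$ and one more number. All three rows then lie in the span of $(1,e_1(Z),e_2(Z))$ and $(0,1,e_1(Z))$.
\end{proof}

\begin{lem}\label{Coeff}
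Let $F=\det(Z_1,Z_2,Z_3)$, where no variable is repeated within a $Z_i$ or occurs in all three.
\begin{enumerate}
\item If distinct variables $u,v$ occur only in $Z_1$, then the coefficient of $uv$ in $F$ is $\pm(e_1(Z_2)-e_1(Z_3))$.
\item If $u$ occurs only in $Z_1$ and $v$ only in $Z_2$, or if $u=v$ occurs in both $Z_1$ and $Z_2$, then the coefficient of $uv$ in $F$ is $\pm(e_1(Z_1-u)-e_1(Z_2-v))$.
\item Let $W$ be a set of variables. If the three sets $Z_i\cap W$ are distinct and one of them has size at least two, then some cubic monomial in $W$ has a nonzero constant coefficient in $F$.
\end{enumerate}
\end{lem}
\begin{proof}
For distinct $u,v\in Z_i$, the coefficient of $u$ in row $i$ is $(0,1,e_1(Z_i-u))$ and that of $uv$ is $(0,0,1)$. This gives (1) and (2). The part of $F$ that is cubic in $W$ is $\det(Z_1\cap W,Z_2\cap W,Z_3\cap W)$. It is nonzero by (2) if two of these sets intersect, and by (1) otherwise.
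\end{proof}

\begin{lem}\label{Finish}
Let $\Delta\ge22$ and let $A,B,Y,Z$ be sets with $|A|,|B|\ge\Delta-2$, $|A\cup B|\ge\Delta-1$ and $|Y|,|Z|\ge\Delta-7$. There are $\eta\in Y$ and $\zeta\in Z$ whose deletion leaves at least $\Delta-3$ elements in each of $A$ and $B$, and at least $\Delta-2$ in $A\cup B$.
\end{lem}
\begin{proof}
We may assume $A$ and $B$ are distinct sets of size $\Delta-2$. If $Y$ meets $Z$ or $Y\cup Z\not\subseteq A\cup B$, then we need to delete at most one element of $A\cup B$. Otherwise $|A\cup B|\ge|Y\cup Z|\ge2\Delta-14\ge\Delta$, and so $|A\cap B|\le10$. Hence neither $Y$ nor $Z$ lies in $A\cap B$, and $Y\cup Z$ lies in neither $A$ nor $B$. So we can take one of $\eta,\zeta$ in $A\setminus B$ and the other in $B\setminus A$.
\end{proof}

\section{Graphs without big cliques}\label{NoBig}

\begin{thm}\label{Local}
Let $L$ be a list assignment on $G$ with $|L(v)|\ge d(v)-1$ for all $v$. Then $G$ is $L$-colorable if either
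\begin{enumerate}
\item[(a)] $|L(v)|\ge\omega(v)+6$ for all $v$; or
\item[(b)] $|L(v)|\ge\max\{\omega(v)+3,16\}$ for all $v$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose not. Passing to an induced subgraph, we may assume $(G,L)$ is a critical pair. Put $\ell(v)=|L(v)|$. Fix a vertex $r$ and an $L$-coloring $\ph$ of $G-r$, and put $\ph(r)=0$. Write $x\to y$, and say that $x$ \emph{points to} $y$, if $\ph(y)\in L(x)$ and $y$ is the only neighbor of $x$ with that color.

We grow a tree rooted at $r$, whose vertices we call \emph{nodes}. Write $p(z)$ for the parent of a node $z\ne r$, and put $N'(z)=N(z)-p(z)$ and $N'(r)=N(r)$. A vertex $w\in N'(z)$ is \emph{single} at $z$ if $\ph(w)\in L(z)$ and no other vertex of $N'(z)$ has color $\ph(w)$. Otherwise it is \emph{spare} at $z$.

At the start $r$ is the only node and nothing has been expanded. A vertex is \emph{fresh} if it lies in $N[z]$ for no expanded node $z$. To \emph{expand} a node, we make all fresh vertices that are single at it into its children. We expand $r$, and then we keep expanding nodes that have a fresh single neighbor until none remains. Siblings have distinct colors, so two nodes of the same color are created at different steps. Paths from the root are induced, and
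\begin{equation}\label{later}
\text{a node created at a later step than $x$ is not in $N[z]$ for any proper ancestor $z$ of $x$.}
\end{equation}

Let $r=v_0,\ldots,v_j=z$ be the path to a node $z$. Uncolor $z$ and give $v_i$ the color $\ph(v_{i+1})$ for each $i<j$. Since the path is induced and $v_{i+1}$ is single at $v_i$, this gives an $L$-coloring $\ph_z$ of $G-z$. Unless we name another coloring, colors refer to $\ph$.

\claim{1}{At most two vertices are spare at a node $z$. If there are two, they have the same color, which is in $L(z)$. At least $\ell(z)-2$ vertices are single at $z$, and at least $\ell(r)-1$ if $z=r$. The node $z$ points precisely to the single vertices whose color is not that of its parent.}
As $\ph_z$ does not extend to $z$, every color of $L(z)-\ph(z)$ appears on $N'(z)$. The claim follows since $|N'(z)|\le|L(z)-\ph(z)|+1$.

\medskip
Let $y$ be a vertex to which some node points, and let $c\in L(y)-\ph(y)$. Let $X$ be the set of neighbors of $y$ with color $c$. Call the pair $(y,c)$ \emph{open} if every member of $X$ is a node pointing to $y$; we allow $X=\emptyset$. To \emph{switch} an open pair is to give $y$ the color $c$ and all of $X$ the color $\ph(y)$. The \emph{witness} of the pair is the first created node of $X$, or any fixed node pointing to $y$ if $X=\emptyset$.

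Let $x$ be the witness and $v_0,\ldots,v_j=x$ its path. The vertex $y$ is not on this path, since $x$ does not point to its parent. Apply the switch to $\ph_x$ and give $x$ the color $\ph(y)$. The result cannot be proper. By (\ref{later}), the only possible conflict is that $y$ is adjacent to some $v_i$ with $i<j$ and $\ph(v_{i+1})=c$. Take the least such $i$ and \emph{charge} the pair $(y,c)$ to $u=v_{i+1}$. Put $z=p(u)$, so that $y\in N'(z)$. By (\ref{later}) and the choice of $i$, we have the following.
\begin{enumerate}
\item[(i)] No member of $X$ is adjacent to a proper ancestor of $z$. No member of $X$ other than $u$ is adjacent to $z$. Also, $u\in X$ if and only if $x=u$.
\item[(ii)] If $z'$ is $z$ or an ancestor of $z$, then the switch turns $\ph_{z'}$ into an $L$-coloring of $G-z'$.
\end{enumerate}
When $x=u$, call $y$ a \emph{mate} of $u$. Let $\lambda(u)$ be the number of mates of $u$. Since $u$ points to its mates, they have distinct colors.

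\claim{2}{Apart from the pairs given by its mates, a node $u$ is charged at most one pair, and none if $u$ is unexpanded.}
Let $(y,c)$ be such a pair, so $c=\ph(u)$. Its witness is a proper descendant of $u$, so $u$ is expanded. Switch the pair in $\ph_z$, where $z=p(u)$. By (i), the only neighbor of $z$ that changes is $y$. If $y$ were single at $z$, then $z$ could now take $\ph(y)$. So $y$ is spare. If there are two such pairs, then they involve the two spare vertices, which share a color $a\in L(z)$. Both switches exchange $a$ and $c$, so we can perform them together and color $z$ with $a$, a contradiction.

\claim{3}{Each node $u\ne r$ has $\lambda(u)\le\omega(u)-2$.}
Put $z=p(u)$. All mates of $u$ are adjacent to $u$ and $z$, so it suffices to show that they form a clique. Suppose $y_1,y_2$ are nonadjacent mates, with corresponding sets $X_1,X_2$. Their colors differ, so we may assume $y_2$ is single at $z$. In $\ph_z$, give $y_1$ and $y_2$ the color $\ph(u)$, give $X_1$ the color $\ph(y_1)$ and give $X_2\setminus X_1$ the color $\ph(y_2)$. This coloring is proper by (ii). Since $u\in X_1$, it follows from (i) that $z$ can take $\ph(y_2)$, a contradiction.

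\claim{4}{If $u$ is a child of $z\ne r$, then $\lambda(z)+\lambda(u)\le\ell(z)$.}
The mates of $z$ and of $u$ all lie in $N'(z)-u$, which has at most $\ell(z)-1$ vertices. Let $y$ be a mate of both, so that $y\in N'(p(z))$. Switch $(y,\ph(u))$ in $\ph_{p(z)}$. The only neighbor of $p(z)$ that changes is $y$, so $y$ is spare at $p(z)$. As mates of $u$ have distinct colors, there is at most one such $y$.

\medskip
For a vertex $y$, let $e(y)$ be the number of nodes pointing to $y$ minus the number of open pairs $(y,c)$. If some node points to $y$, then each $c\in L(y)-\ph(y)$ with $(y,c)$ not open appears on a neighbor of $y$ that is not a node pointing to $y$. Since $d(y)\le\ell(y)+1$, we get $e(y)\le2$. If $e(y)=2$, then the neighbors that are not nodes pointing to $y$ have distinct colors, all in $L(y)$.

For an expanded node $z$, let $S(z)$ be the set of vertices that are spare at $z$ and were fresh just before $z$ was expanded. For an unexpanded node put $S(z)=\emptyset$. Let $d^+(z)$ be the number of vertices to which $z$ points, and put
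\[ g(z)=d^+(z)-e(z)-\sum_{y\in S(z)}e(y). \]

\claim{5}{If $z$ is the root or is unexpanded, then $g(z)\ge\ell(z)-5$. Otherwise $g(z)\ge\ell(z)-7$.}
We have $d^+(r)\ge\ell(r)-1$ and $e(r)=0$, and $d^+(z)\ge\ell(z)-3$ for every node. So we may assume that $z\ne r$ and $S(z)=\{y,y'\}$. These two vertices are not nodes. Put $a=\ph(y)=\ph(y')$ and $b=\ph(z)$.

First, $e(z)\le1$. Indeed, every node $x\ne p(z)$ pointing to $z$ is single at $z$. The pair $(z,\ph(x))$ is open, unless $p(z)$ has color $\ph(x)$ and does not point to $z$. Thus we are done unless $e(y)=e(y')=2$ and $d^+(z)=\ell(z)-3$. In that case $\ph(p(z))\ne a$ by Claim~1. Also $b\in L(y)\cap L(y')$, and every neighbor of $y$ with color $b$, other than $z$, is a node pointing to $y$. The same holds for $y'$.

Let $X$ be the set of neighbors of $y$ or $y'$ with color $b$. Each member of $X$ has $a$ in its list and has no neighbor of color $a$ outside $\{y,y'\}$. Let $x$ be the first created node of $X$. Since $z\in X$, the proper ancestors of $x$ were expanded before $z$, so they are not adjacent to $y$ or $y'$. In $\ph_x$, give $y$ and $y'$ the color $b$ and give $X$ the color $a$. By (\ref{later}) this is an $L$-coloring of $G$, a contradiction.

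\claim{6}{$G$ does not exist.}
When the tree is complete, no node points to a fresh vertex. So each vertex to which a node points either is a node or lies in exactly one $S(z)$. Therefore $\sum_z g(z)$ equals the number of open pairs. Let $n$ be the number of expanded nodes other than $r$. By Claim~2 there are at most $n+\sum_{u\ne r}\lambda(u)$ open pairs. Put $\sigma(u)=\ell(u)-5-\lambda(u)$ for nodes $u\ne r$. As $\ell(r)>5$, Claim~5 gives
\[ \sum_{u\ne r}\sigma(u)<3n. \]

In case (a), Claim~3 gives $\sigma(u)\ge3$ for all $u$, a contradiction. In case (b) it gives $\sigma(u)\ge0$. For each expanded $z\ne r$ choose a child $u$. By Claim~4, $\sigma(z)+\sigma(u)\ge\ell(u)-10\ge6$. Each node occurs in at most two of these $n$ inequalities, so $2\sum\sigma(u)\ge6n$, again a contradiction.
\end{proof}

Taking all lists of the same size gives the following.

\begin{cor}\label{Additive}
All graphs satisfy $\chi_l \le \max\{\omega+6, \Delta-1\}$. If $\Delta \ge 17$, then $\chi_l \le \max\{\omega+3, \Delta-1\}$.
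\end{cor}

\section{Big cliques}\label{Big}

In this section $\Delta\ge22$, and $(G,L)$ is a critical pair in which $G$ has maximum degree at most $\Delta$, contains no $K_\Delta$, and has lists of size $\Delta-1$. A clique is \emph{big} if it has at least $\Delta-5$ vertices.

For ordinary coloring the next lemma is due to Wang \cite[Lemma 2.1]{Wang}. His argument works for lists, and we include it for completeness.

\begin{lem}\label{Three}
Let $Q$ be a clique and $x\notin Q$. Put $U=N(x)\cap Q$, and suppose $|U|\ge3$ and $|Q\setminus U|\ge2$. Let $\ph$ be an $L$-coloring of $G-x$. For $v\in Q+x$, let $M(v)$ be the set of colors in $L(v)$ that appear on no neighbor of $v$ outside $Q+x$. Then $|U|=3$, $|M(x)|=2$, $M(x)\subseteq\ph(U)$, and $M(v)\subseteq\ph(Q)$ for all $v\in Q$. Moreover, $M(v)=\ph(Q)\setminus M(x)$ for all $v\in Q\setminus U$.
\end{lem}
\begin{proof}
Put $t=|Q|$. The lists $M(v)$ have size at least $t-1$ on $U$ and at least $t-2$ on $Q\setminus U$, and $|M(x)|\ge|U|-1$. Since $\ph$ does not extend, $M(x)\subseteq\ph(U)$.

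Let $\eta\in M(x)$. Deleting $\eta$ from the lists on $U$ must violate Hall's condition on some $X_\eta\subseteq Q$. As $\ph$ colors $Q$ from $M$, the union of the lists on $X_\eta$ is exactly $\ph(X_\eta)$. This union contains $\eta$, but no list on $X_\eta\setminus U$ does. So $X_\eta$ meets $U$ and $|X_\eta|\ge t-1$. Two such sets of size $t-1$ share a vertex of $U$, whose list is the color set of both, so they are equal. Hence a smallest one, $X$, is contained in all the others.

For $v\in X\setminus U$ we get $M(v)\subseteq\ph(Q)\setminus M(x)$. Comparing sizes shows that equality holds, $|M(x)|=2$ and $|U|=3$. We are done if $X=Q$. If $X=Q-w$, then $\ph(w)\notin M(v)$, so $\ph(w)\in M(x)$. Then $w\in U$ and $X_{\ph(w)}=Q$, which completes the proof.
\end{proof}

\begin{lem}\label{Core}
Every big clique $Q$ has a vertex $p$ such that each vertex outside $Q-p$ either is complete to $Q-p$ or has at most two neighbors in $Q-p$.
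\end{lem}
\begin{proof}
Call a vertex outside $Q$ a \emph{tip} if it has exactly one nonneighbor in $Q$, and a \emph{tripod} if it has exactly three neighbors in $Q$. By Lemma \ref{Three}, it suffices to find $p\in Q$ adjacent to every tripod and to no tip. By Lemma \ref{Join}, all tips miss the same vertex. So we may assume there is a tripod $x$. Take $U$, $\ph$ and $M$ as in Lemma \ref{Three}. Write $M(x)=\{\alpha,\beta\}$ and $R=\ph(Q)\setminus M(x)$. Let $u_\alpha,u_\beta\in U$ be the vertices colored $\alpha,\beta$.

Let $y\notin Q+x$ have both a neighbor $v$ and a nonneighbor $w$ in $Q\setminus U$, and put $\gamma=\ph(y)$. Since $M(v)=R$ is as small as the degree bound allows, $\gamma\in L(v)\setminus R$ and $y$ is the only neighbor of $v$ outside $Q$ with color $\gamma$. At least $|N(y)\cap Q|-2$ colors $\eta\in L(y)-\gamma$ appear on no neighbor of $y$ outside $Q+x$. Give $y$ such a color and let $M'$ be the resulting lists on $Q$. Then $\gamma\in M'(v)$ and $M'(w)=R$. These lists differ, so by Lemma \ref{Three} the clique $Q$ is not $M'$-colorable. Hall's condition can fail only on all of $Q$, so every list of $M'$ is contained in $R+\gamma$. The lists of $M$ have union $\ph(Q)$, and hence $\{\gamma,\eta\}=\{\alpha,\beta\}$.

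In particular $\eta$ is unique, so $y$ is not a tip. Thus, if there are tips, the vertex they miss lies in $U$. Since $x$ was an arbitrary tripod, that vertex serves as $p$. Assume now that there are no tips.

Let $y$ be a tripod with $V=N(y)\cap Q\ne U$. The argument above applies to $y$, so $\ph(y)\in\{\alpha,\beta\}$. If $\ph(y)=\alpha$, then $M'(u)=R+\alpha$ for all $u\in U$. So $M(u)=R+\alpha$ on $U\setminus V$, which gives $u_\beta\in V$. The case $\ph(y)=\beta$ is symmetric. Hence we can take $p\in\{u_\alpha,u_\beta\}$, unless there are two such tripods $y$ and $z$ with $\ph(y)=\alpha$ and $\ph(z)=\beta$.

In that case put $W=N(z)\cap Q$. No vertex of $U$ lies outside $V\cup W$, as its list would be both $R+\alpha$ and $R+\beta$. No vertex of $U$ lies in $V\cap W$, as its list would be contained in $R$. So $|U\cap V|+|U\cap W|=3$. Now exchange $\alpha$ and $\beta$ on $y,z,u_\alpha,u_\beta$. We saw that $y$ can take $\beta$ as far as the vertices outside $Q$ are concerned, and that $u_\beta$ can then take $\alpha$. The same holds for $z$ and $u_\alpha$ with the colors reversed. Since $u_\alpha\notin V$ and $u_\beta\notin W$, we obtain an $L$-coloring of $G-x$. By Lemma \ref{Three} the new lists on $Q\setminus U$ are all equal, and those outside $V\cup W$ are still $R$. A vertex of $Q\setminus U$ in exactly one of $V,W$ would have gained $\alpha$ or $\beta$. So $V\setminus U=W\setminus U$. Thus $|U\cap V|=|U\cap W|$, which is impossible as their sum is odd.
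\end{proof}

For each big clique $Q$ fix such a vertex $p$, and call $Q-p$ the \emph{core} of $Q$. The \emph{hull} of $Q$ consists of the core and all vertices complete to it.

\begin{lem}\label{Hull}
Every hull has at most $\Delta$ vertices.
\end{lem}
\begin{proof}
Suppose a hull $K$ has $\Delta+1$ vertices. By Lemma \ref{Join} its nonadjacent pairs pairwise intersect. They have no common vertex, since $G$ has no $K_\Delta$. So they are the three pairs within some set $\{w,y,z\}$. Color $G-K$, and take $a,b$ in the core. These two vertices keep their entire lists, while each of $w,y,z$ has at least $\Delta-3$ available colors.

If $L(a)=L(b)$ and this set contains all colors available at $w,y,z$, then these three vertices have a common available color, and we use it on all three. Otherwise one of them, say $w$, can be colored so that at least $\Delta-1$ colors of $L(a)\cup L(b)$ remain, and we color $y$ and $z$ by Lemma \ref{Finish}. In either case $a$ and $b$ retain at least $\Delta-3$ colors each and at least $\Delta-2$ together. Color the other $\Delta-4$ vertices of $K$ greedily, and then color $a$ and $b$. This is a contradiction.
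\end{proof}

\section{General graphs}\label{All}

\begin{thm}\label{Main}
If $\Delta \ge 22$, then $\chi_l \le \max\{\omega, \Delta-1\}$.
\end{thm}
\begin{proof}
By the list version of Brooks' theorem we may assume $\omega<\Delta$. If the theorem fails, then there is a critical pair $(G,L)$ as in Section \ref{Big}. We will construct an $L$-coloring of $G$.

We first cut $G$ into \emph{pieces}. As long as the remaining graph contains a hull with $\Delta$ vertices, delete one as a \emph{tight piece}, and mark one nonadjacent pair in it. After that, repeat the following step. If the remaining graph $H$ has a vertex of degree at most $\Delta-3$, delete it as a \emph{small piece}. Otherwise delete a big clique of $H$ as a \emph{clique piece}. Such a clique exists: coloring $G-H$ leaves each $v\in V(H)$ at least $d_H(v)-1\ge\Delta-3$ colors, so $\omega(H)\ge\Delta-5$ by Theorem \ref{Local}(b).

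Tight pieces and clique pieces are \emph{large}. Each has the core and hull of the big clique that defines it. We will color the pieces in the reverse of the order of deletion, and the words \emph{earlier} and \emph{later} refer to the coloring order. So the tight pieces come last.

\claim{1}{No vertex of a large piece lies in the hull of another large piece. The hull of a clique piece has at most $\Delta-1$ vertices.}
Such a vertex would have at least $\Delta-6$ neighbors in each of two pieces, and $2(\Delta-6)>\Delta$. In particular the hull of a clique piece avoids all tight pieces. It was not deleted as a tight piece, so the second statement follows from Lemma \ref{Hull}.

\medskip
Let $q$ be a core vertex of a large piece with hull $K$. The \emph{ports} of $q$ are its neighbors outside $K$, together with enough dummies to bring their number to $\Delta+1-|K|$. So $q$ has one port if the piece is tight, and at least two otherwise. By Lemma \ref{Core}, a vertex is a port of at most two vertices of any one core.

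A port is \emph{early} if it lies in an earlier piece, and \emph{late} otherwise. A vertex of a clique piece had degree at least $\Delta-2$ when it was deleted, so $q$ has at most two late ports. When comparing ports, we regard all late ports of all core vertices as distinct, and we place each in its own fictitious piece after all the real pieces.

A \emph{group} of $q$ is the nonempty set of its ports in one piece. The vertex $q$ \emph{claims} its last group. If that group has just one port and $q$ has other ports, then $q$ also claims the preceding group. The earliest group claimed by $q$ is its \emph{base}. Thus $q$ claims at most two groups, it claims all its late ports, and it has at most one port later than its base.

Next we \emph{reserve} some core vertices in each clique piece $P$. If every core vertex has a late port, we reserve none. Otherwise let $P_0$ be the earliest piece that contains the last group of a core vertex of $P$, and let $T$ be the set of core vertices whose last group is in $P_0$. If $|T|\le4$, reserve $T$. If $|T|\ge5$, call $P$ \emph{crowded} and note that $P_0$ is large. The vertices of $T$ with the same last group form classes of size at most two, and we reserve a union of classes with exactly four vertices. In both cases, a reserved vertex and an unreserved core vertex of $P$ never have the same last group.

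The unreserved core vertices of large pieces are called \emph{options}. A clique piece has at least $\Delta-10\ge12$ options, and those with the same base form classes of size at most two. So we can split the options into two parts of size at least six without splitting a class. A tight piece has at least $16$ options. Here we put two options in the same class if their ports are equal, or are early and form a marked pair. These classes have size at most four, so we can again form two parts of size at least six without splitting a class.

We will select one option from each part. In each piece with reserved vertices we will also choose one of them as its \emph{reference}. The selected options and references are the \emph{final} vertices. The \emph{paying ports} of a selected option are the early ports that it claims. The paying ports of a reference are those in its last group if its piece is crowded; otherwise it has none.

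\claim{2}{These choices can be made so that no paying port is final, and so that the following holds for each small piece $\{v\}$. The number of earlier neighbors of $v$, plus the number of final vertices having $v$ as a paying port, is at most $\Delta-2$.}
We hand out three kinds of tokens.
\begin{enumerate}
\item For each small piece $\{v\}$, fix three of the later neighbors of $v$, or all of them if there are fewer. Those that are options claiming $v$ share a token.
\item For each option $q$ and each group that it claims in a large piece, $q$ shares a token with the options in that group.
\item For each crowded piece $P$, consider the pairs of options of $P_0$ whose neighborhoods together contain all four reserved vertices of $P$. Each such pair shares a token.
\end{enumerate}
By Claim~1 and Lemma \ref{Core}, each token has at most three holders. The tokens of kinds 1 and 2 held by an option correspond to distinct groups that it claims; a token of kind 2 created for a later neighbor corresponds to a late port. So it holds at most two of these. If an option holds a token of kind 3, then it has two late ports and both are reserved vertices of the same piece. It therefore holds no token of kind 1 or 2. It holds at most two of kind 3, since a reserved vertex that it misses has at most two neighbors among the options of $P_0$.

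Select options by Lemma \ref{Tokens}. In a crowded piece, the tokens of kind 3 let us choose a reference adjacent to neither selected option of $P_0$. Choose the other references arbitrarily. Together with the tokens of kind 2, this ensures that no paying port is a selected option. No paying port is a reference, since references have no late ports.

Finally, let $\{v\}$ be a small piece. It is not a paying port of any reference. If $v$ has at least three later neighbors, then two of them do not have $v$ as a paying port. Otherwise $v$ is a paying port of at most one vertex and has at most $\Delta-3$ earlier neighbors. This proves the claim.

\medskip
We now attach a polynomial $F$ to each large piece $P$, with one variable for each port of its final vertices. Let $a,b$ be its selected options, let $r$ be its reference if it has one, and let $\Lambda$ be the union of the lists of these vertices. For each final vertex $q$, let $Z_q$ consist of the colors in $\Lambda\setminus L(q)$ and the variables for the ports of $q$. If $K$ is the hull, then $|Z_q|=|\Lambda|-(|K|-2)$.
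\begin{itemize}
\item If $P$ is tight, put $F=e_1(Z_a)-e_1(Z_b)$.
\item If $P$ is a clique piece with no reference, then the last groups of $a$ and $b$ are late ports $x_a$ and $x_b$. Put $F=e_1(Z_a-x_a)-e_1(Z_b-x_b)$.
\item If $P$ has a reference, put $F=\det(Z_a,Z_b,Z_r)$.
\end{itemize}
When an early port is colored, we substitute its color for its variable.

\claim{3}{Suppose the vertices before $P$ are colored one at a time, piece by piece. By forbidding some colors at each vertex $v$ when its turn comes, we can ensure that $F$ is a nonzero polynomial when $P$ is reached. The number of colors forbidden at $v$ is at most the number of final vertices of $P$ having $v$ as a paying port.}
To \emph{protect} a nonzero polynomial in a piece is to forbid, at each vertex $v$ of that piece, the colors that would make the polynomial identically zero. The number of these colors is at most its degree in $v$. Protecting in a fictitious piece means doing nothing.

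If $P$ has no reference, consider the later of the pieces containing the bases of $a$ and $b$. The bases differ, so $F$ has a variable in this piece with coefficient $\pm1$. All its variables in this piece are claimed, and it has none later. So it suffices to protect $F$ in this piece.

Now let $P$ have a reference $r$. The last group of $r$ differs from those of $a$ and $b$, and it lies in $P_0$, which is no later than either of them. If the last group of $a$ or $b$ also lies in $P_0$, then $P$ is crowded, so the ports of $r$ in $P_0$ are paying. By symmetry, assume that the piece $P^*$ containing the base of $a$ is no earlier than the base of $b$. From $P^*$ on, $a$ has at least two ports, and $a$ and $b$ claim all of their ports. Each of $a,b$ has at most one port after $P^*$.

\case{1}{All ports of $b$ are before $P^*$.}
Then so are all ports of $r$. By Lemma \ref{Coeff}(1), the product of two claimed ports of $a$ has coefficient $\pm(e_1(Z_b)-e_1(Z_r))$ in $F$. This linear polynomial has a variable in the piece containing the last group of $b$, and has none later. Protect it in that piece. Then $F$ stays nonzero until we reach $P^*$. Protect $F$ from $P^*$ on.

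\case{2}{Both $a$ and $b$ have a port after $P^*$.}
Call these ports $x_a$ and $x_b$. First suppose neither is a port of $r$. By Lemma \ref{Coeff}(2), the coefficient of $x_ax_b$ in $F$ is $\pm(e_1(Z_a-x_a)-e_1(Z_b-x_b))$. Since the bases of $a$ and $b$ differ, this has a variable in $P^*$, and it has none later. Protect it in $P^*$. Then $F$ stays nonzero until we reach the first piece containing $x_a$ or $x_b$. Protect $F$ from that piece on.

Now suppose one of $x_a,x_b$ is a port of $r$. That port lies in $P_0$, and the last group of $r$ contains it and at least one more port. Also $x_a\ne x_b$, as no vertex is a port of three core vertices. So Lemma \ref{Coeff}(3) applies to the set of variables from $P_0$ on. Hence $F$ stays nonzero until we reach $P_0$, and we protect it from there on.

\case{3}{Neither of the above holds.}
Then $b$ has a port in $P^*$ or later, and one of $a,b$ has its last group in $P^*$. So $r$ has no port after $P^*$. Let $W$ be the set of variables from $P^*$ on. The sets $Z_a\cap W$ and $Z_b\cap W$ are nonempty, and they differ because the bases of $a$ and $b$ differ. Neither equals $Z_r\cap W$, because the last group of $r$ differs from those of $a$ and $b$. By Lemma \ref{Coeff}(3), $F$ stays nonzero until we reach $P^*$. Protect it from there on.

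\smallskip
In every case, whenever we protect a polynomial at $v$, each $Z_q$ in which that polynomial involves $v$ has $v$ as a paying port of $q$. Each such $Z_q$ contributes at most one to the degree in $v$. This proves the claim.

\claim{4}{$G$ is $L$-colorable.}
Color the pieces in order, obeying the restrictions of Claim~3 for all large pieces at once. By Claim~2, a small piece always has a permitted color, and no color is ever forbidden at a final vertex.

Consider a large piece $P$ with hull $K$. Its vertices that are not final can be colored greedily, in any order. Indeed, each neighbor of such a vertex excludes at most one color, and the uncolored neighbors $a,b$ exclude none. It remains to color the final vertices.

When we reach $P$, its polynomial is nonzero, so we can give real values to the late ports that make $F\ne0$. With these values, $R_q=\Lambda\setminus Z_q$ is a subset of $L(q)$ that avoids the colors of all early ports of $q$. Every other colored neighbor of $q$ lies in $K$.

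Suppose $P$ has a reference. By Lemma \ref{Det}, any $j$ of the sets $R_a,R_b,R_r$ together contain at least $|K|-3+j$ colors, for $1\le j\le3$. Color the rest of $P$. At most $|K|-3$ colors now appear on $K$, so Hall's theorem lets us color $a,b,r$.

Suppose $P$ is a clique piece with no reference. By Lemma \ref{Det}, the sets $\Lambda\setminus(Z_a-x_a)$ and $\Lambda\setminus(Z_b-x_b)$ have at least $|K|-1$ colors each and at least $|K|$ together. After the rest of $P$ is colored, at most $|K|-2$ colors appear on $K$. So we can color $a$ and $b$ from these sets.

Finally, suppose $P$ is tight, with marked pair $y,z$. By Lemma \ref{Det}, $|R_a|,|R_b|\ge\Delta-2$ and $|R_a\cup R_b|\ge\Delta-1$. We color $y$ and $z$ first. Each has at most six neighbors outside $P$, and hence at least $\Delta-7$ permitted colors. Every later piece is tight, and by the choice of its parts its polynomial involves at most one of $y,z$. So the colors permitted at $z$ do not depend on the color of $y$, and we can color both by Lemma \ref{Finish}. Now color the other $\Delta-4$ vertices of $P-\{a,b\}$. This leaves at least one color for each of $a,b$ and at least two for them together, so we can color them.

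Thus $G$ is $L$-colorable, contrary to the choice of $(G,L)$.
\end{proof}

\end{document}
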